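\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for the $2j-k$ and $j-2k$ systems]{The $2j-k$ and $j-2k$ Systems on the Unit Circle:\\ Short Proofs of the Recurrence Relations and the Christoffel-Darboux Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the third order recurrence relations of Gharakhloo and Witte for the bi-orthogonal polynomials attached to the determinants $\det(w_{r+2j-k})$ and $\det(w_{s+j-2k})$. All four relations, with their original coefficients, follow from one observation: three monic polynomials at neighbouring offsets satisfy the same orthogonality conditions, and so lie on a line. We also obtain the Christoffel-Darboux identity of both systems from orthogonality and a count of degrees. The proofs use no Dodgson condensation, multiple integrals or Riemann-Hilbert problems.
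\end{abstract}

\maketitle

\begin{itemize}
\item[] \footnotesize \textit{2020 Mathematics Subject Classification.} 42C05, 47B35, 39A06, 15A15.
\item[] \footnotesize \textit{Keywords.} bi-orthogonal polynomials, slant Toeplitz determinants, recurrence relations, reproducing kernels
\end{itemize}

\tableofcontents

\section{Motivation}\label{sec:mot}

The average of a product $\prod_l w(\zeta_l)$ over the eigenvalues of a Haar distributed unitary matrix is the Toeplitz determinant $\det(w_{j-k})$ of the Fourier coefficients of $w$. The bi-orthogonal polynomials attached to this determinant obey second order recurrences and a Christoffel-Darboux identity, see \cite{FW}. A different pattern, $\det(w_{r+2j-k})$, appears in the work of Altu\u{g} et al.\ \cite{ABP} on moments of derivatives of characteristic polynomials over the symplectic and orthogonal groups.

Gharakhloo and Witte \cite{GW} developed the corresponding theory, which has four families of polynomials: $P_n,Q_n$ for the pattern $2j-k$, and $R_n,S_n$ for the pattern $j-2k$. Their central result is that each family satisfies an explicit third order recurrence in $n$ \cite[Theorems 4.1 and 4.2]{GW}. Their proof writes twenty shifted polynomials in terms of minors of two master matrices, applies eight Dodgson condensation identities, and then carries out a separate elimination for each family. They also evaluate the reproducing kernels as $3\times3$ determinants \cite[Theorem 5.11]{GW}, by way of multiple integrals and Gaudin's lemma.

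In the sequel \cite{GW2} the same authors express the recurrence coefficients through ratios of norms, and recover the recurrences from $3\times 3$ Riemann-Hilbert problems, again with the help of condensation. They also put the Christoffel-Darboux identity in a form bilinear in $P$ and $Q$, using a shifted Vandermonde identity. (Our account of \cite{GW2} follows its introduction.)

Here we prove the recurrences and the Christoffel-Darboux identity of \cite{GW} from the definitions, assuming only that the terms in them are defined. The four families are treated as one. A single lemma says that a shift of the offset by one row, or by one column, of the moment matrix acts through a two-term relation. Two column steps equal one row step in the pattern $2j-k$, and the reverse holds in the pattern $j-2k$. Each recurrence is just this equality written out, so there is nothing to eliminate.

The ingredients have a history. The two-term relations themselves occur in \cite[\S4 and Corollary 5.7.1]{GW}, with other proofs. They are transformations of Christoffel and Geronimus type, whose use for bi-orthogonal polynomials is well established: see Zhedanov \cite{Zh} for the Toeplitz case, Maeda \cite{Mae} for the hungry Toda lattice, and Wang, Chang and Yue \cite{WCY} for a generalisation of the Laurent bi-orthogonal polynomials. Claeys and Romano \cite{CR} obtained recurrences on the real line from a shift symmetry of the moments. Collinearity of neighbouring points, as the linear problem behind bilinear determinant identities, is the idea of Doliwa's Desargues maps \cite{Dol}; see also \cite{DS}. The determinant in \S\ref{sec:CD} is handled as in the classical proof of Christoffel's formula \cite[Theorem 2.5]{Sz}. Our contribution is the short route to the theorems of \cite{GW}. No result from these works is used in the proofs.

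\subsection{Outline}
In \S\ref{sec:def} we define the two systems and a notation that covers all four families. In \S\ref{sec:bord} we prove the lemma on neighbouring offsets. The recurrences follow in \S\ref{sec:rec}, and the Christoffel-Darboux identity in \S\ref{sec:CD}. The last of these sections does not depend on the lemma or on the recurrences.

\section{Definitions and Notations}\label{sec:def}

Let $w$ be integrable on the unit circle $\T$. For $k,r,s\in\Z$ and $n\ge0$ put
\[
w_k=\int_\T \zeta^{-k}w(\zeta)\frac{\dd\zeta}{2\pi\ic\zeta},\qquad
D_n^{(r)}=\det_{0\le j,k\le n-1}(w_{r+2j-k}),\qquad
E_n^{(s)}=\det_{0\le j,k\le n-1}(w_{s+j-2k}),
\]
with $D_0^{(r)}=E_0^{(s)}=1$. The integers $r,s$ are the \emph{offsets}. The \emph{norms} are $h_n^{(r)}=D_{n+1}^{(r)}/D_n^{(r)}$ and $g_n^{(s)}=E_{n+1}^{(s)}/E_n^{(s)}$.

\begin{definition}\label{def:polys}
For $D_n^{(r)}\neq0$, respectively $E_n^{(s)}\ne0$, let $P_n,Q_n$, respectively $R_n,S_n$, be the monic polynomials of degree $n$ for which the functions
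\[
P_n(\zeta;r)\zeta^{-2j-r},\qquad Q_n(\zeta^{-2};r)\zeta^{j-r},\qquad
R_n(\zeta^2;s)\zeta^{-j-s},\qquad S_n(\zeta^{-1};s)\zeta^{2j-s}
\]
have integral zero against $w(\zeta)\,\dd\zeta/(2\pi\ic\zeta)$ for $0\le j\le n-1$. The \emph{reproducing kernels} are
\[
K_n(y,z;r)=\sum_{m=0}^n\frac{Q_m(y;r)P_m(z;r)}{h_m^{(r)}},\qquad
L_n(y,z;s)=\sum_{m=0}^n\frac{S_m(y;s)R_m(z;s)}{g_m^{(s)}}.
\]
\end{definition}

We write $f^*(z)=z^nf(1/z)$ for a polynomial $f$ of degree $n$. The recurrence coefficients of \cite{GW} are
\begin{equation}\label{coeffs}
\begin{aligned}
\delta_n^{(r)}&=-\frac{h_n^{(r-1)}}{h_n^{(r)}}, &
\eta_n^{(r)}&=\frac{D_n^{(r+2)}D_{n+1}^{(r-1)}}{D_{n+1}^{(r)}D_n^{(r+1)}}, &
\beta_n^{(r)}&=-\frac{h_n^{(r+2)}}{h_n^{(r)}}, &
\alpha_n^{(r)}&=\frac{D_n^{(r-1)}D_{n+1}^{(r+2)}}{D_{n+1}^{(r)}D_n^{(r+1)}},\\
\varkappa_n^{(s)}&=-\frac{g_n^{(s-2)}}{g_n^{(s)}}, &
\rho_n^{(s)}&=\frac{E_n^{(s+1)}E_{n+1}^{(s-2)}}{E_{n+1}^{(s)}E_n^{(s-1)}}, &
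\gamma_n^{(s)}&=-\frac{g_n^{(s+1)}}{g_n^{(s)}}, &
\theta_n^{(s)}&=\frac{E_n^{(s-2)}E_{n+1}^{(s+1)}}{E_{n+1}^{(s)}E_n^{(s-1)}}.
\end{aligned}
\end{equation}
Every identity below is asserted whenever its terms are defined, that is, whenever the determinants in their denominators are non-zero.

\subsection{One notation for the four families}
Fix integers $p,q$ with $pq>0$. Define linear functionals $\ell_r$ on polynomials, and determinants $\Delta_n^{(r)}$, by
\[
\ell_r[z^k]=w_{r-qk},\qquad \Delta_n^{(r)}=\det_{0\le j,k\le n-1}(w_{r+pj-qk}),\qquad H_n^{(r)}=\Delta_{n+1}^{(r)}/\Delta_n^{(r)}.
\]
Note that
\begin{equation}\label{shift}
\ell_r[zf]=\ell_{r-q}[f].
\end{equation}
Let $F_n(z;r)$ be the monic polynomial of degree $n$ that satisfies
\begin{equation}\label{orth}
\ell_{r+pj}[f]=0,\qquad 0\le j\le n-1,
\end{equation}
and put
\[
a_n^{(r)}=-\frac{H_n^{(r-q)}}{H_n^{(r)}},\qquad
c_n^{(r)}=\frac{\Delta_n^{(r+p)}\Delta_{n+1}^{(r-q)}}{\Delta_{n+1}^{(r)}\Delta_n^{(r+p-q)}},\qquad
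b_n^{(r)}=a_n^{(r)}+c_n^{(r-p)}.
\]
Replacing $(p,q)$ by $(-q,-p)$ transposes the moment matrix. We call the resulting polynomials $G_n(z;r)$. Definition \ref{def:polys} and \eqref{coeffs} now read as follows.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
(p,q)&F&G&\Delta&H&a&c\\ \hline
(2,1)&P&Q&D&h&\delta&\eta\\
(-2,-1)&S&R&E&g&\gamma&\theta\\
(1,2)&R&S&E&g&\varkappa&\rho\\
(-1,-2)&Q&P&D&h&\beta&\alpha
\end{array}
\end{equation}

\section{Bordered determinants and neighbouring offsets}\label{sec:bord}

If $\Delta_n^{(r)}\ne0$, the $n$ conditions \eqref{orth} are independent on polynomials of degree at most $n$. Their solutions are therefore the multiples of
\begin{equation}\label{bordered}
F_n(z;r)=\frac1{\Delta_n^{(r)}}\det\begin{pmatrix}(w_{r+pj-qk})_{0\le j\le n-1,\ 0\le k\le n}\\[3pt] 1\quad z\quad\cdots\quad z^n\end{pmatrix}.
\end{equation}
Setting $z=0$, or applying a functional to the last row, we read off
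\begin{equation}\label{values}
F_n(0;r)=(-1)^n\frac{\Delta_n^{(r-q)}}{\Delta_n^{(r)}},\qquad
\ell_{r+pn}[F_n(\cdot;r)]=H_n^{(r)},\qquad
\ell_r[F_n(\cdot;r+p)]=(-1)^n\frac{\Delta_{n+1}^{(r)}}{\Delta_n^{(r+p)}}.
\end{equation}

By \eqref{bordered}, each identity to be proved becomes a polynomial identity in finitely many moments once its denominators are cleared. So we may, and from now on do, treat the $w_k$ as independent indeterminates, and work over the field $\K$ that they generate over $\C$. Then \emph{no $\Delta_n^{(r)}$ is zero}. Indeed, as $pq>0$, the lower left entry of its matrix occurs nowhere else in that matrix. The cofactor of this entry is $\pm\Delta_{n-1}^{(r-q)}$, and induction applies.

\begin{lemma}\label{lem:line}
For $n\ge0$ and $r\in\Z$,
\begin{align}
zF_n(z;r-q)&=F_{n+1}(z;r)-a_n^{(r)}F_n(z;r),\label{A}\\
zF_n(z;r-q)&=F_{n+1}(z;r-p)+c_n^{(r-p)}F_n(z;r),\label{C}\\
F_{n+1}(z;r-p)&=F_{n+1}(z;r)-b_n^{(r)}F_n(z;r),\label{B}\\
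b_n^{(r+p-q)}&=a_{n+1}^{(r)}+c_{n+1}^{(r)}.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
The three polynomials
\[
F_{n+1}(z;r),\qquad F_{n+1}(z;r-p),\qquad zF_n(z;r-q)
\]
are monic of degree $n+1$, and all satisfy \eqref{orth}: the first two by definition, the third by \eqref{shift}. Hence the difference of any two is a multiple of $F_n(z;r)$. The third vanishes at $z=0$, and the first formula in \eqref{values} gives
\[
\frac{F_{n+1}(0;r)}{F_n(0;r)}=a_n^{(r)},\qquad \frac{F_{n+1}(0;r-p)}{F_n(0;r)}=-c_n^{(r-p)}.
\]
This proves \eqref{A} and \eqref{C}. Their difference is \eqref{B}.

Next subtract \eqref{A} from \eqref{C} taken at offset $r+p$:
\begin{equation}\label{offset}
z\bigl(F_n(z;r+p-q)-F_n(z;r-q)\bigr)=a_n^{(r)}F_n(z;r)+c_n^{(r)}F_n(z;r+p).
\end{equation}
With $n+1$ in place of $n$, the left side equals $b_n^{(r+p-q)}zF_n(z;r+p-q)$ by \eqref{B}. Comparing leading coefficients gives \eqref{b2}.
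\end{proof}

\section{Recurrence relations}\label{sec:rec}

In the Toeplitz case $p=q=1$, both \eqref{A} and \eqref{B} compute $zF_{n+1}(z;r-1)$. Equating the results gives the familiar second order relation
\[
F_{n+2}-a_{n+1}^{(r)}F_{n+1}=z\bigl(F_{n+1}-b_n^{(r)}F_n\bigr).
\]
For the modulated systems one of the two steps is taken twice. Here and below, a polynomial written without arguments is evaluated at $z$, with offset $r$ (offset $s$ for $R$ and $S$).

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{GW}}]\label{thm:rec}
For $n\ge0$ and $r,s\in\Z$, the $2j-k$ polynomials satisfy
\begin{equation}\label{recP}
P_{n+3}-\bigl(\delta_{n+2}^{(r)}+\delta_{n+1}^{(r-1)}\bigr)P_{n+2}
+\bigl(\delta_{n+1}^{(r-1)}\delta_{n+1}^{(r)}-z^2\bigr)P_{n+1}
+\bigl(\delta_n^{(r)}+\eta_n^{(r-2)}\bigr)z^2P_n=0,
\end{equation}
\begin{multline}\label{recQ}
Q^*_{n+3}-\bigl(1+\beta_{n+2}^{(r)}z\bigr)Q^*_{n+2}
+\bigl(\beta_{n+1}^{(r)}+\alpha_{n+1}^{(r+1)}+\beta_{n+1}^{(r+1)}+\alpha_{n+1}^{(r+2)}\bigr)zQ^*_{n+1}\\
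-\bigl(\beta_{n+1}^{(r+1)}+\alpha_{n+1}^{(r+2)}\bigr)\bigl(\beta_n^{(r)}+\alpha_n^{(r+1)}\bigr)z^2Q^*_n=0,
\end{multline}
and the $j-2k$ polynomials satisfy
\begin{multline}\label{recR}
R_{n+3}-\bigl(z+\varkappa_{n+2}^{(s)}\bigr)R_{n+2}
+\bigl(\varkappa_{n+1}^{(s)}+\rho_{n+1}^{(s-1)}+\rho_{n+2}^{(s)}+\varkappa_{n+2}^{(s)}\bigr)zR_{n+1}\\
-\bigl(\rho_{n+2}^{(s)}+\varkappa_{n+2}^{(s)}\bigr)\bigl(\varkappa_n^{(s)}+\rho_n^{(s-1)}\bigr)zR_n=0,
\end{multline}
\begin{equation}\label{recS}
S^*_{n+3}-\bigl(\gamma_{n+2}^{(s)}+\gamma_{n+1}^{(s+1)}\bigr)zS^*_{n+2}
-\bigl(1-\gamma_{n+1}^{(s+1)}\gamma_{n+1}^{(s)}z^2\bigr)S^*_{n+1}
+\bigl(\theta_{n+1}^{(s+1)}+\gamma_{n+1}^{(s+1)}\bigr)zS^*_n=0.
\end{equation}
\end{theorem}

\begin{proof}
If $p=2q$, expand $z^2F_{n+1}(z;r-p)$ by \eqref{A} twice, and by \eqref{B} once:
\begin{equation}\label{rec1}
\bigl(F_{n+3}-a_{n+2}^{(r)}F_{n+2}\bigr)-a_{n+1}^{(r-q)}\bigl(F_{n+2}-a_{n+1}^{(r)}F_{n+1}\bigr)
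=z^2\bigl(F_{n+1}-b_n^{(r)}F_n\bigr).
\end{equation}
If $q=2p$, expand $zF_{n+2}(z;r-q)$ by \eqref{A} once, and by \eqref{B} twice:
\begin{equation}\label{rec2}
F_{n+3}-a_{n+2}^{(r)}F_{n+2}
=z\Bigl[\bigl(F_{n+2}-b_{n+1}^{(r)}F_{n+1}\bigr)-b_{n+1}^{(r-p)}\bigl(F_{n+1}-b_n^{(r)}F_n\bigr)\Bigr].
\end{equation}
Now use the table \eqref{table}. Its first two rows turn \eqref{rec1} into \eqref{recP} and \eqref{recS}, and its last two turn \eqref{rec2} into \eqref{recR} and \eqref{recQ}. For $Q^*$ and $S^*$, replace $z$ by $1/z$ and multiply by $z^{n+3}$. Each $b$ is written out by its definition, except for
\[
b_n^{(s)}=\gamma_{n+1}^{(s+1)}+\theta_{n+1}^{(s+1)}\ \text{ in \eqref{recS}},\qquad
b_{n+1}^{(s-1)}=\varkappa_{n+2}^{(s)}+\rho_{n+2}^{(s)}\ \text{ in \eqref{recR}},
\]
which are instances of \eqref{b2}.
\end{proof}

\begin{remark}
The four pure-offset recurrences of \cite[Theorem 4.4]{GW} were proved along the way. They are \eqref{offset}, taken at offset $r+1$ for $P,Q$ and at offset $s+2$ for $R,S$, and reversed for $Q^*,S^*$.
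\end{remark}

\begin{remark}
Applying $\ell_{r+pn}$ to \eqref{B} gives $b_n^{(r)}=-H_{n+1}^{(r-p)}/H_n^{(r)}$. So all coefficients in \eqref{rec1} and \eqref{rec2} can be written through ratios of norms, as in \cite{GW2}. The equality of this ratio with $a_n^{(r)}+c_n^{(r-p)}$ is a Dodgson condensation identity, which here is a consequence of the proof.
\end{remark}

\begin{remark}
The argument applies to every $pj-qk$ system with $pq>0$. For $n\ge|q|$, expand $z^{|p|}F_n(z;r-|p|q)$ by $|p|$ uses of \eqref{A}, and by $|q|$ uses of \eqref{B}. Since $|p|q=|q|p$, both expansions end at offset $r$. Equating them gives a recurrence in $F_{n-|q|},\dots,F_{n+|p|}$, of order $|p|+|q|$.
\end{remark}

\section{The Christoffel-Darboux Identity}\label{sec:CD}

The Toeplitz kernel is bilinear in the polynomials of highest degree \cite{FW}. For the modulated systems the evaluation is a $3\times3$ determinant. Put
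\[
M_F(x,z;r)=\det\begin{pmatrix}
F_n(-x;r)&F_{n+1}(-x;r)&F_{n+2}(-x;r)\\
F_n(x;r)&F_{n+1}(x;r)&F_{n+2}(x;r)\\
F_n(z;r)&F_{n+1}(z;r)&F_{n+2}(z;r)
\end{pmatrix}.
\]

\begin{theorem}[{\cite[Theorem 5.11]{GW}}]\label{thm:CD}
For $n\ge0$ and $r,s\in\Z$,
\begin{align}
K_n(z_2^2,z_1;r)&=\frac12\frac{D_n^{(r+2)}}{D_{n+1}^{(r)}}\frac{z_2^{2n+1}}{z_1^2-z_2^{-2}}\,M_P(z_2^{-1},z_1;r+2),\label{CDK}\\
L_n(z_2,z_1^2;s)&=\frac12\frac{E_n^{(s-2)}}{E_{n+1}^{(s)}}\frac{z_1^{2n+1}}{z_2^2-z_1^{-2}}\,M_S(z_1^{-1},z_2;s-2).\label{CDL}
\end{align}
\end{theorem}

In \cite{GW} the second formula is printed with the first two rows interchanged and the sign of the denominator reversed, which is the same statement.

\begin{proof}
Let $p=2q$ and
\[
W(x,z)=\frac{M_F(x,z;r+p)}{2x(z^2-x^2)}.
\]
The numerator vanishes for $x=0$ and for $z=\pm x$. So $W$ is a polynomial, of degree at most $n$ in $z$. Expansion along the last row shows that the numerator has leading term $2(-1)^{n+1}F_n(z;r+p)\,x^{2n+3}$ in $x$. Hence
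\begin{equation}\label{top}
W(x,z)=(-1)^nF_n(z;r+p)\,x^{2n}+\text{lower powers of }x.
\end{equation}

Let the functionals act on $z$, and put $u_j=\ell_{r+pj}[W]\in\K[x]$. As a function of $z$, the product $(z^2-x^2)W$ is a combination of $F_n,F_{n+1},F_{n+2}$ at offset $r+p$. By \eqref{orth}, \eqref{shift} and $p=2q$,
\[
0=\ell_{r+p+pj}\bigl[(z^2-x^2)W\bigr]=u_j-x^2u_{j+1},\qquad 0\le j\le n-1.
\]
Thus $u_j=x^{2n-2j}u_n$ for $0\le j\le n$. But $\deg u_0\le2n$ by \eqref{top}. So $u_n$ is a constant, namely the coefficient of $x^{2n}$ in $u_0$. By \eqref{top} and \eqref{values},
\[
u_n=(-1)^n\ell_r[F_n(\cdot;r+p)]=\Delta_{n+1}^{(r)}/\Delta_n^{(r+p)}.
\]

Finally we expand $W$ in the basis $F_0(z;r),\dots,F_n(z;r)$. Define a bilinear pairing by $\langle f,y^j\rangle=\ell_{r+pj}[f]$. The orthogonality conditions for $F$ and $G$, together with \eqref{values}, give $\langle F_m,G_l\rangle=H_m^{(r)}$ for $l=m$, and zero otherwise. Since $\langle W,y^j\rangle=u_nx^{2n}x^{-2j}$ for $j\le n$, we have $\langle W,G_m\rangle=u_nx^{2n}G_m(x^{-2};r)$ for $m\le n$. Therefore
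\[
W(x,z)=\frac{\Delta_{n+1}^{(r)}}{\Delta_n^{(r+p)}}\,x^{2n}\sum_{m=0}^n\frac{G_m(x^{-2};r)F_m(z;r)}{H_m^{(r)}}.
\]
This is \eqref{CDK} for $(p,q)=(2,1)$ and $(x,z)=(z_2^{-1},z_1)$. It is \eqref{CDL} for $(p,q)=(-2,-1)$ and $(x,z)=(z_1^{-1},z_2)$.
\end{proof}

\begin{remark}
The coefficient of $z^n$ in the last display gives
\[
G_n(x^{-2};r)=\frac{\Delta_n^{(r+p)}}{\Delta_n^{(r)}}\,
\frac{F_{n+1}(x;r+p)F_n(-x;r+p)-F_{n+1}(-x;r+p)F_n(x;r+p)}{2x^{2n+1}}.
\]
These are the formulae of \cite[Theorem 5.9]{GW} for $Q$ in terms of $P$, and for $R$ in terms of $S$.
\end{remark}

\section*{List of Symbols}

\begin{center}\small
\begin{tabular}{lll}
\textbf{Symbol}&\textbf{Description}&\textbf{Definition}\\
$D_n^{(r)},E_n^{(s)}$; $h_n^{(r)},g_n^{(s)}$&moment determinants; norms&\S\ref{sec:def}\\
$P_n,Q_n,R_n,S_n$; $K_n,L_n$&the four families; reproducing kernels&Definition \ref{def:polys}\\
$\delta,\eta,\beta,\alpha,\varkappa,\rho,\gamma,\theta$&recurrence coefficients&\eqref{coeffs}\\
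$\ell_r$; $F_n,G_n,\Delta_n^{(r)},H_n^{(r)}$&moment functional; the $pj-qk$ system&\S\ref{sec:def}, \eqref{table}\\
$a_n^{(r)},b_n^{(r)},c_n^{(r)}$&coefficients of the two-term relations&\S\ref{sec:def}\\
$M_F$&Christoffel-Darboux determinant&\S\ref{sec:CD}
\end{tabular}
\end{center}

\end{document}
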